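\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{On the necessity of the second refined break:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byott and Elder showed that in a fully ramified bicyclic extension of
local number fields with one ramification break, the Galois module
structure of each ideal detects the second refined break, provided
that this break is not close to its maximum. Their theorem is a formula
for the rank of a certain operator on the ideal modulo $p$. We give a
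short proof of the whole formula, which uses neither Kummer theory nor
an integral basis adapted to the Galois action.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\bQ_p$, with absolute
ramification index $e_K$, residue field $\bF_q$ and maximal unramified
subfield $T$. Let $N/K$ be a fully ramified Galois extension with group
$G=\langle\gamma,\sigma\rangle\cong C_p^2$ and a single ramification
break $b$. Write $v$ for the normalized valuation of $N$ and $\euP$ for
the maximal ideal of its valuation ring. Each ideal $\euP^r$ is a module
over $R=\euO_T[G]$, and one would like to know which invariants of $N/K$
can be recovered from this module.

Byott and Elder found, first for $p=2$ \cite{onebreak}, that the usual
ramification data do not determine the module. This led them to a
refinement of the ramification filtration \cite{newbreaks}, which gives
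$N/K$ a second break $b_*$ with $b<b_*\le pb$. The main theorem of
\cite{necessity}, Theorem 12 there, computes one invariant of the
$\bF_q[G]$-module $\euP^r/p\euP^r$, and shows that it determines $b_*$
in the range $b_*<(p-1+1/p)b$.

Their proof has three parts. An analysis of Kummer generators shows
that $b_*\equiv b\bmod p$ when $b_*<pb$ \cite[\S2.2]{necessity}. In that
case, two families of elements are used to build an integral basis, and
redundant generators are eliminated by iterating the relations between
the families \cite[\S3.1]{necessity}. The case $b_*=pb$ is deduced
separately, from a decomposition of $\euP^r$ into ideals of $R$
\cite[\S3.2]{necessity}. Keating later related $b_*$ to the indices of
inseparability \cite{keating}, starting from the Kummer computation, and
Elder and Keating studied refined breaks in characteristic $p$
\cite{charp}. We know of no other proof of the theorem.

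The proof given here replaces these three parts with a product rule, a
determinant and the computation of one ideal of $K$. From ramification
theory it needs only the basic properties of the ramification groups
and the formula for the trace of an ideal in degree $p$.

\subsection{The Second Refined Break}

Let $\pi$ be a prime element of $N$, and put $\lambda_g=(g-1)\pi/\pi$ for
$g\in G$. The map $g\mapsto\lambda_g$ induces an injective homomorphism
$G\to\euP^b/\euP^{b+1}$ \cite[IV \S2 Prop 7]{serre}. We have
$g\pi^n=(1+\lambda_g)^n\pi^n$. When $x\in N^*$ is expanded in the $K$-basis
$1,\pi,\dots,\pi^{p^2-1}$, the nonzero terms have distinct valuations, so
\begin{equation}\label{lead}
(g-1)x\equiv v(x)\lambda_g\,x \mod \euP^{v(x)+b+1}.
\end{equation}

Choose $\rho\in N$ with $v(\rho)=b$. As we recall in \S2.1, $p\nmid b$. By
\eqref{lead} there is a unique $(q-1)$st root of unity $\omega_N$ with
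$v((\gamma-1)\rho+\omega_N(\sigma-1)\rho)>2b$. Its residue is that of
$-\lambda_\gamma/\lambda_\sigma$, which lies outside $\bF_p$. Using the
truncated exponentiation
\[(1+Z)^{[\omega]}=\sum_{i=0}^{p-1}\binom{\omega}{i}Z^i\]
of \cite{newbreaks}, define, as in \cite[\S2]{necessity},
\[b_*=v\bigl((\gamma\sigma^{[\omega_N]}-1)\rho\bigr)-b.\]

\subsection{Outline}

In \S2 we establish the few properties of
$\Theta=\gamma\sigma^{[\omega_N]}$ that we need. In \S3.1 we state and
prove the theorem of Byott and Elder, our Theorem~\ref{main}. It asks
for the dimension of the image of $(\Theta-1)^{p-1}$ in
$\euP^r/p\euP^r$. The idea is to lift this image to $\euP^r$ and apply
$\Theta-1$ once more. What survives is measured by an index that does
not involve $b_*$. What is killed is an ideal of $K$, and only there
does $b_*$ appear. In \S3.2 we draw the consequences for the necessity
of $b_*$.

\section{Refined Ramification in Bicyclic Extensions}

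Let $\cA$ be the augmentation ideal of $R$. The ring $R$ is local with
maximal ideal $(p,\cA)$. It acts $K$-linearly on $N$ and stabilizes each
$\euP^n$, so its units preserve valuations. For $\euO_K$-modules
$M'\subseteq M$, let $[M:M']$ denote the length of $M/M'$. Put
\[X=\sigma-1,\qquad L=N^{\sigma},\qquad \Tr=\Tr_{N/L},\qquad N_0=\ker\Tr.\]
Note that $(1+X)^p=1$ gives $X^p\equiv-pX\bmod pX^2R$.

\subsection{Standard facts in degree $p$}

Both $N/L$ and $L/K$ have break $b$ \cite[IV \S\S1, 3]{serre}. In a fully
ramified cyclic extension of degree $p$ with break $b$, the trace maps
the $n$th power of the maximal ideal onto the
$\lceil (n+(p-1)b)/p\rceil$th power of the maximal ideal below
\cite[V \S3 Lem 4]{serre}. Thus for all $n\in\bZ$,
\begin{equation}\label{trace}
\Tr\euP^n=L\cap\euP^{n+(p-1)b},\qquad
\Tr_{L/K}(L\cap\euP^n)=K\cap\euP^{n+p(p-1)b}.
\end{equation}
Since $\Tr_{L/K}1=p$, it follows that
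\begin{equation}\label{small}
p(p-1)b\le v(p)=p^2e_K.
\end{equation}
Moreover $p\nmid b$. Otherwise \eqref{lead} would give $v(X^p\pi)=1+pb$,
while $X^p\in pXR$ gives $v(X^p\pi)\ge 1+b+v(p)$, contrary to
\eqref{small}.

\begin{lem}\label{solve}
Every nonzero $z\in N_0$ equals $Xx$ for some $x$ with $v(x)=v(z)-b$. In
particular $X\euP^n=N_0\cap\euP^{n+b}$. The valuations of the nonzero
elements of $N_0$ are exactly the integers $\not\equiv b\bmod p$.
\end{lem}

\begin{proof}
The valuations of the nonzero elements of $V=L\pi+\dots+L\pi^{p-1}$ are
the integers prime to $p$. By \eqref{lead}, $X$ raises each of them by
exactly $b$. So $X:V\to N_0$ is injective, and it is bijective because
both spaces have dimension $p-1$ over $L$.
\end{proof}

\subsection{The operator $\Theta-1$}

It costs nothing to let the exponent vary, and this will help when we
compare two extensions. So let $\omega$ be \emph{any} $(q-1)$st root of
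unity with residue outside $\bF_p$, and set
\[\Theta=\gamma\sigma^{[\omega]},\qquad Y=\Theta-1,\qquad
\Phi=1+\Theta+\dots+\Theta^{p-1},\qquad d=v(Y\rho)-b.\]
Since $Y\equiv(\gamma-1)+\omega X\bmod\cA^2$, we have $d=b_*>b$ if
$\omega=\omega_N$, and $d=b$ otherwise. We also have
$\Phi\equiv Y^{p-1}\bmod pR$. On $L$, the element $\Theta$ acts as
$\gamma$, and so $\Phi$ acts as $\Tr_{L/K}$.

\begin{lem}\label{ring}
\begin{enumerate}
\item[{\rm (i)}] $Y\Phi=puX$ for a unit $u\in R$.
\item[{\rm (ii)}] The kernel of $Y$ on $N$ is $K$, and $[M:YM]=pe_K$ for
every $G$-stable $\euO_K$-lattice $M$ spanning $N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sigma^{[\omega]}=1+hX$ with $h\equiv\omega\bmod XR$. Then
\[Y\Phi=\Theta^p-1=(1+hX)^p-1\equiv phX+h^pX^p\equiv p(\omega-\omega^p)X
\mod pX^2R.\]
As $\omega-\omega^p$ is a unit, this proves (i).

Let $\zeta$ be a primitive $p$th root of unity, and let $\chi$ be a
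nontrivial character of $G$, say $\chi(\gamma)=\zeta^i$ and
$\chi(\sigma)=\zeta^j$. Then
$\chi(Y)\equiv(i+j\omega)(\zeta-1)\bmod(\zeta-1)^2$, and $i+j\omega$ is a
unit. So $v_K(\chi(Y))=e_K/(p-1)$. In particular $\chi(Y)\ne0$, whence
$\ker Y=N^G=K$. The space $N_0$ has dimension $p(p-1)$ over $K$ and does
not contain the trivial character. Hence
$[M:YM]=v_K(\det Y|_{N_0})=pe_K$.
\end{proof}

Part (i) is contained in \cite[Lem 13]{necessity}, where the proof is
longer. For $\omega=\omega_N$, the next lemma is contained in
\cite[Lems 1, 3 and Thm 5]{necessity}. We keep the trace argument given
there for $d\le pb$. For the rest, we observe that $\Theta$ is nearly
multiplicative on $N$. This comes from a familiar congruence for
truncated powers; compare \cite[\S2]{keating} and \cite[\S2]{charp}.

\begin{lem}\label{shift}
We have $d\le pb$, and $v(Yx)\ge v(x)+d$ for all $x\in N$. If $d<pb$, then
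$d\equiv b\bmod p$, and $v(Yx)=v(x)+d$ whenever $p\nmid v(x)$.
\end{lem}

\begin{proof}
Since $\euP^b=\euO_K\rho+\euP^{b+1}$, \eqref{trace} forces
$v_L(\Tr\rho)=b$. By the analogue of \eqref{lead} for $L/K$, the element
$\Tr Y\rho=(\gamma-1)\Tr\rho$ then satisfies $v(\Tr Y\rho)=2pb$. So
\eqref{trace} gives $v(Y\rho)+(p-1)b\le2pb$, that is, $d\le pb$.

In $\euO_T[A,B]$ we have
\[\bigl((1+A)(1+B)\bigr)^{[\omega]}\equiv(1+A)^{[\omega]}(1+B)^{[\omega]}
\mod (A,B)^p,\]
because the full binomial series satisfy the corresponding equality in
$T[[A,B]]$. Let $A$ and $B$ act on $x\otimes y\in N\otimes_KN$ as
$X\otimes1$ and $1\otimes X$, and multiply out. We find that
$\sigma^{[\omega]}(xy)-(\sigma^{[\omega]}x)(\sigma^{[\omega]}y)$ is an
$\euO_T$-combination of products $(X^ix)(X^jy)$ with $i+j\ge p$. Applying
$\gamma$,
\[\Theta(xy)\equiv(\Theta x)(\Theta y)\mod\euP^{v(xy)+pb}.\]
Put $\lambda=Y\pi/\pi$ and $t=\min\{v(\lambda),pb\}$. By induction,
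$\Theta\pi^n\equiv(1+\lambda)^n\pi^n\bmod\euP^{n+pb}$ for $n\ge0$.
Expanding $x$ in powers of $\pi$ as for \eqref{lead}, we obtain
$v(Yx)\ge v(x)+t$, and
\begin{equation}\label{leadY}
Yx\equiv v(x)\lambda\,x\mod\euP^{v(x)+t+1}\qquad\text{if }t<pb.
\end{equation}
Taking $x=\rho$ and using $d\le pb$, we see that $t=d$ in all cases.

It remains to prove that $d\equiv b\bmod p$ when $d<pb$. By \eqref{lead}
and \eqref{leadY},
\[(1+d)\lambda_\sigma\lambda\pi\equiv XY\pi=YX\pi\equiv
(1+b)\lambda_\sigma\lambda\pi\mod\euP^{b+d+2}.\]
Since $v(\lambda_\sigma\lambda\pi)=b+d+1$, the congruence follows.
\end{proof}

\section{Galois Module Structure of Ideals}

\subsection{The structure modulo $p$}

By Lemma~\ref{ring}(i), $\Theta^p$ acts trivially on $\euP^r/p\euP^r$. Let
$a_p$ be the number of Jordan blocks of $\Theta$ of size $p$ on this
$\bF_q$-space, so that
\[a_p=\dim_{\bF_q}(\Theta-1)^{p-1}\bigl(\euP^r/p\euP^r\bigr).\]

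\begin{thm}[{Byott and Elder \cite[Thm 12]{necessity}}]\label{main}
Let $\omega=\omega_N$. For every $r\in\bZ$,
\[a_p=pe_K+\left\lceil\frac rp\right\rceil
-\left\lceil\frac{r-b}p\right\rceil-b-\delta,\]
where
\[\delta=\begin{cases}
\dfrac{b_*-b}{p}&\text{if }b_*<(p-1+1/p)b,\\[3mm]
b+\left\lceil\dfrac{r-pb}{p^2}\right\rceil
-\left\lceil\dfrac{r+(p-1)b}{p^2}\right\rceil&\text{otherwise.}
\end{cases}\]
\end{thm}

We continue to work with any $\omega$ as in \S2.2. Put
\[I=\euP^r,\qquad J=Y^{p-1}I+pI=\Phi I+pI,\]
so that $a_p=[J:pI]$. By Lemma~\ref{ring}, $Y$ has kernel $K$ and maps $J$
onto $p(XI+YI)$. So $p^{-1}Y$ induces an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\frac{K\cap J}{K\cap pI}\longrightarrow\frac{J}{pI}
\longrightarrow\frac{XI+YI}{YI}\longrightarrow0.
\end{equation}
The next two lemmas determine its two ends.

\begin{lem}\label{index}
$\displaystyle[XI+YI:YI]=pe_K+\left\lceil\frac rp\right\rceil
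-\left\lceil\frac{r-b}p\right\rceil-b-[K\cap\Tr I:K\cap pI]$.
\end{lem}

\begin{proof}
Let $I_0=I\cap N_0$ and $E=\{y\in I:\Tr y\in K\}$. We have
$YI\subseteq\euP^{r+b}$, while $XI=N_0\cap\euP^{r+b}$ by
Lemma~\ref{solve}. Since $\Tr Yy=(\gamma-1)\Tr y$, it follows that
$XI\cap YI=N_0\cap YI=YE$. So we want the middle index in the chain
\[I_0\supseteq XI\supseteq YE\supseteq YI_0.\]
The total index is $pe_K$, by Lemma~\ref{ring}(ii). By
Lemma~\ref{solve}, the first index counts the integers
$n\not\equiv b\bmod p$ with $r\le n<r+b$, so
\[[I_0:XI]=b-\left\lceil\frac rp\right\rceil
+\left\lceil\frac{r-b}p\right\rceil.\]
Finally, the kernels of $Y$ and $\Tr$ on $E$ are $K\cap I$ and $I_0$, so
\[\frac{YE}{YI_0}\cong\frac{E}{I_0+(K\cap I)}
\cong\frac{K\cap\Tr I}{K\cap pI}.\qedhere\]
\end{proof}

\begin{lem}\label{fixed}
$K\cap J=K\cap\euP^{r+m}$, where $m=\min\{pd-b,\ p(p-1)b\}$.
\end{lem}

\begin{proof}
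By Lemma~\ref{ring}, for $x,y\in N$,
\begin{equation}\label{crit}
\Phi x-py\in K\quad\Longleftrightarrow\quad uXx=Yy.
\end{equation}
Suppose that this holds with $x,y\in I$. Then $Xx\in\euP^{r+d}$, so by
Lemma~\ref{solve} we can write $x=\ell+x'$ with $x'\in\euP^{r+d-b}$ and
$\ell\in L\cap I$. Hence
\[\Phi x-py\equiv\Tr_{L/K}\ell+Y^{p-1}x'\mod pI.\]
Here $\Tr_{L/K}\ell\in\euP^{r+p(p-1)b}$ by \eqref{trace},
$Y^{p-1}x'\in\euP^{r+pd-b}$ by Lemma~\ref{shift}, and
$pI\subseteq\euP^{r+m}$ by \eqref{small}. Thus
$K\cap J\subseteq\euP^{r+m}$.

Conversely, $J$ contains $\Phi(L\cap I)=K\cap\euP^{r+p(p-1)b}$. So we may
assume that $m=pd-b<p(p-1)b$. Then $d<pb$, and so $d\equiv b\bmod p$. By
\eqref{trace}, there is a $y\in N$ with
\[\Tr y=1,\qquad v(y)=-(p-1)b\equiv b\bmod p.\]
The element $Yy$ lies in $N_0$ and has valuation $v(y)+d$. By
Lemma~\ref{solve}, $Yy=uXx$ for some $x$ with $v(x)=v(y)+d-b$. Now
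$v(x)+id\equiv(i+1)b\not\equiv0\bmod p$ for $0\le i\le p-2$, so
Lemma~\ref{shift} gives
\[v(Y^{p-1}x)=v(x)+(p-1)d=v(y)+m.\]
Both $px$ and $py$ have larger valuation, since $m<v(p)$. So
$k=\Phi x-py$ has valuation $v(y)+m$, and $k\in K$ by \eqref{crit}. Any
element of $K\cap\euP^{r+m}$ is therefore $ck$ for some $c\in K$ with
$v(cx)\ge v(cy)\ge r$, and $ck=\Phi(cx)-p(cy)\in J$.
\end{proof}

The device of inverting $X$ on elements of trace zero built from $Y$
comes from the proof of \cite[Lem 14]{necessity}. There it produces a
family of basis elements; here one pair $x,y$ is enough.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{trace}, $K\cap\Tr I=K\cap\euP^{r+(p-1)b}$. So \eqref{exact} and
Lemmas~\ref{index} and~\ref{fixed} give
\begin{equation}\label{general}
a_p=pe_K+\left\lceil\frac rp\right\rceil
-\left\lceil\frac{r-b}p\right\rceil-b
-\left(\left\lceil\frac{r+m}{p^2}\right\rceil
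-\left\lceil\frac{r+(p-1)b}{p^2}\right\rceil\right).
\end{equation}
If $d<(p-1+1/p)b$, then $m=(p-1)b+p(d-b)$ with $p\mid d-b$, and the
bracket equals $(d-b)/p$. Otherwise $m=p^2b-pb$, and the bracket is the
second expression for $\delta$. When $\omega=\omega_N$ we have $d=b_*$,
and the theorem follows.
\end{proof}

\subsection{The second refined break is necessary}

For completeness we check that $b_*$ is the second break of the refined
filtration, as in \cite[Thm 4]{necessity}. That filtration is defined on
the $\bF_q$-span of $G$ in $(1+\cA)/(1+\cA^p)$, where scalars act by
truncated exponentiation. Its breaks are the numbers
$\sup_\xi v((\xi-1)\rho)-b$, where $\xi$ runs through a nontrivial class
in this span. By \eqref{lead},
$\cA^p\rho\subseteq\cA\euP^{pb}\subseteq\euP^{b+pb+1}$, so a value
$v((\xi-1)\rho)-b\le pb$ depends only on the class of $\xi$. Each class
contains some $\xi=\Theta^{[s]}\sigma^{[t]}$, with $\omega=\omega_N$ and
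each of $s,t$ zero or a $(q-1)$st root of unity. Then
$\xi-1=su_1Y+tu_2X$ for units $u_1,u_2\in R$. The value is therefore $b$
if $t\ne0$, and $b_*$ if $t=0\ne s$. So the breaks are $b$ and $b_*$, and
$b_*$ is independent of the generators of $G$. It is independent of
$\rho$ as well, since $d=\min\{v(Y\pi)-1,pb\}$ by the proof of
Lemma~\ref{shift}.

We now recover \cite[Cor 15]{necessity}.

\begin{cor}\label{nec}
Let $N_1/K$ and $N_2/K$ be fully ramified extensions with Galois groups
identified with $G$ and with the same single break $b$. If their second
refined breaks are distinct and less than $(p-1+1/p)b$, then
$\euP_{N_1}^r\not\cong\euP_{N_2}^r$ as $\euO_T[G]$-modules, for every $r$.
\end{cor}

\begin{proof}
Use $\omega=\omega_{N_1}$ in both extensions. For $N_1$, the number $d$ is
the second refined break. For $N_2$, it is either the second refined
break or $b$. The two values of $d$ are thus distinct and less than
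$(p-1+1/p)b$. By \eqref{general}, the two values of $a_p$ differ.
\end{proof}

The pair $x,y$ used in Lemma~\ref{fixed} also yields the remaining
restrictions on $b_*$ in \cite[Thm 5]{necessity}.

\begin{prop}\label{bound}
We have $b_*\le p^2e_K-(p^2-p-1)b$. When $b_*<pb$, equality holds if and
only if $b_*\equiv(p+1)b\bmod p^2$.
\end{prop}

\begin{proof}
Let $\omega=\omega_N$, and choose $y$ with $\Tr y=1$ and $v(y)=-(p-1)b$.
By Lemmas~\ref{solve} and~\ref{shift}, $Yy=uXx$ for some $x$ with
$v(x)\ge b_*-pb$, where equality holds if $b_*<pb$. Then $k=\Phi x-py$
lies in $K$, and $v(k)\ge v(y)+\min\{pb_*-b,v(p)\}>0$. Applying $\Tr$ gives
$\Tr_{N/K}x=p(1+k)$, which has valuation $p^2e_K$. On the other hand,
$\Tr_{N/K}\euP^n=K\cap\euP^{n+(p^2-1)b}$ by \eqref{trace}, and
$\euP^{v(x)}=\euO_Kx+\euP^{v(x)+1}$. So $p^2e_K\ge v(x)+(p^2-1)b$, with
equality exactly when $v(x)\equiv b\bmod p^2$.
\end{proof}

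If $b>p^3e_K/(p^3-2p+1)$, this bound is less than $(p-1+1/p)b$. For such
$b$, Corollary~\ref{nec} applies to any two distinct second refined
breaks, which is \cite[Cor 16]{necessity}.

\section{Conclusion}

The two cases of Theorem~\ref{main} reflect two sources of $G$-invariant
elements in $J$. Traces from $L$ supply those of valuation at least
$r+p(p-1)b$. Elements $y\in I$ whose trace lies in $K$ supply, when $b_*$
is small, those of valuation at least $r+pb_*-b$. The threshold
$(p-1+1/p)b$ is the value of $b_*$ at which these two numbers agree, and
the case $b_*=pb$ needs no separate treatment.

Two other results of \cite{necessity} are neither used nor reproved
here: the construction of extensions with prescribed $b_*$, and the
description of the full $\euO_T[G]$-structure of $\euP^r$ when $b_*=pb$.
Byott and Elder conjecture that this description remains valid for all
$b_*>(p-1+1/p)b$. Our argument computes only a length, and does not
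settle that conjecture.

\begin{thebibliography}{9}

\bibitem{onebreak}
N.~P. Byott and G.~G. Elder, \emph{Biquadratic extensions with one
break}, Canad. Math. Bull. \textbf{45} (2002), 168--179.

\bibitem{newbreaks}
N.~P. Byott and G.~G. Elder, \emph{New ramification breaks and additive
Galois structure}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005),
87--107.

\bibitem{necessity}
N.~P. Byott and G.~G. Elder, \emph{On the necessity of new ramification
breaks}, J. Number Theory \textbf{129} (2009), 84--101. Numbering follows
arXiv:0704.3951.

\bibitem{charp}
G.~G. Elder and K.~Keating, \emph{Refined ramification breaks in
characteristic $p$}, arXiv:1812.11660.

\bibitem{keating}
K.~Keating, \emph{Indices of inseparability and refined ramification
breaks}, arXiv:1306.5422.

\bibitem{serre}
J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67,
Springer-Verlag, New York, 1979.

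\end{thebibliography}

\end{document}
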